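\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Exact Minimax Rate of Noise-Dominated Smooth Convex Minimization, Attained by Stochastic Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of an $L$-smooth, $\mu$-strongly convex function ($\mu\ge0$) from $N$ unbiased gradients of variance at most $\sigma^2$, given a minimizer within distance $D$. We determine the minimax expected objective gap exactly, over all randomized methods, whenever $\sigma^2\ge \mu LD^2+2\sigma LD/\sqrt N$. For $\mu=0$, this covers every noise level and every sufficiently large $N$. The optimum is attained by the last iterate of plain stochastic gradient descent (SGD). The proof gives a closed formula for the worst case of SGD under any stepsizes up to $1/L$, and shows that the worst instance for the best stepsizes is hard for every method. For $\mu>0$ and all $D,\sigma>0$, the minimax gap is asymptotic to $\frac{\arccos^2\sqrt{\mu/L}}{1-\mu/L}\cdot\frac{\sigma^2}{2\mu N}$.
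\end{abstract}

\section{Introduction}

We consider smooth convex minimization from noisy gradients, in arbitrary dimension. Fix $0\le\mu<L$ and $D,\sigma>0$. A problem instance consists of a function and an oracle. The function $f$ is $L$-smooth and $\mu$-strongly convex on some $\R^d$, with minimum value $f_\star$ attained at a point $\|x_\star\|\le D$. The oracle answers the query $x_n$ with
\begin{equation}\label{eq:oracle}
g_n=\nabla f(x_n)+\xi_n,\qquad \E[\xi_n\mid\text{past}]=0,\qquad \E[\|\xi_n\|^2\mid\text{past}]\le\sigma^2,
\end{equation}
where the past includes $x_n$. We call the oracle \emph{memoryless} if the conditional law of $\xi_n$ depends only on $x_n$.

An $N$-step method is any measurable, possibly randomized, rule that selects queries $x_0,\dots,x_{N-1}$ and an output $x_N$ from earlier answers. It may use $\mu,L,D,\sigma,N$ and $d$. The best possible guarantee is
\begin{equation}\label{eq:minimax}
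\Opt_N=\inf_{\text{methods}}\ \sup_{\text{instances}}\ \E f(x_N)-f_\star .
\end{equation}

Without noise, such values are known exactly. For $M$-Lipschitz convex functions the value is $MD/\sqrt{N+1}$, and Zoll and Grimmer~\cite{ZG} described every fixed-step method that attains it. For smooth functions it is attained by the optimized gradient method~\cite{KF,Drori17}, with the strongly convex case treated in~\cite{DT22,Drori26}. With noise, the order of~\eqref{eq:minimax} is classical~\cite{NY,Lan,GL}. For example, it is $LD^2/N^2+\sigma D/\sqrt N$ when $\mu=0$, capped at $LD^2$. To our knowledge, neither its exact value nor an exactly optimal method was known.

Here we find both when the noise is not too small. The optimal method is SGD,
\begin{equation}\label{eq:SGD}
x_0=0,\qquad x_{n+1}=x_n-h_ng_n,
\end{equation}
with predetermined decreasing stepsizes. So in this regime, no use of averaging, momentum, clipping or adaptivity improves the worst case by any amount. We first compute the worst case of~\eqref{eq:SGD} in closed form. We then show that the stationarity equations for the best stepsizes turn the worst instance for SGD into a hard instance for all methods.

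\subsection{Related Work and Preliminaries}

\paragraph{Performance Estimation and Last Iterates.}
Drori and Teboulle~\cite{DT14} found the exact worst case of noiseless gradient descent, attained on a Huber function. The strongly convex version of that function appears in~\cite{THG}. Other stepsizes and $\mu>0$ are treated in~\cite{TV,Kim}. For stochastic methods, semidefinite programs give computer-aided bounds on a given method~\cite{TB,RCH}. Liu and Zhou~\cite{LZ} bounded the last iterate of SGD by sums of the same shape as~\eqref{eq:R} below, up to constants, building on Zamani and Glineur~\cite{ZaG}. Linearly decaying stepsizes were derived for Lipschitz problems in~\cite{ZaG,Def}, and sharp orders for horizon-free stepsizes in~\cite{KS}.

Our proofs borrow several devices. Moreau envelopes serve as potentials for stochastic methods in~\cite{DD}. Placing each step's noise on a fresh coordinate of a separable function follows~\cite{DS}. To handle arbitrary methods, we use random rotations~\cite{WS}, a norm term that masks distant queries~\cite{DG}, and gradient entries revealed with small probability~\cite{Arj}.

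\paragraph{Moreau Envelopes.}
For $\lambda>0$, let $f^\lambda(x)=\min_z\{f(z)+\|x-z\|^2/(2\lambda)\}$, and let $f^0=f$. The function $f^\lambda$ has the same minimizers and minimum value as $f$. It is $L/(1+L\lambda)$-smooth, since its conjugate is $f^*+\frac\lambda2\|\cdot\|^2$. The minimizing $z$, called the proximal point, satisfies
\begin{equation}\label{eq:prox}
x=z+\lambda\nabla f(z),\qquad f^\lambda(x)=f(z)+\tfrac\lambda2\|\nabla f(z)\|^2 .
\end{equation}

A \emph{schedule} is a vector $h=(h_0,\dots,h_{N-1})$ with $h_n>0$ and $\mu h_n<1$. We associate with it the envelope parameters
\begin{equation}\label{eq:lambda}
\lambda_N=0,\qquad \lambda_n=\frac{\lambda_{n+1}+2h_n-\mu h_n^2}{(1-\mu h_n)^2},
\end{equation}
so that $\lambda_n\ge2\sum_{i\ge n}h_i$, with equality if $\mu=0$. Our central quantity is
\begin{equation}\label{eq:R}
R(h)=\frac{LD^2}{2(1+L\lambda_0)}+\sum_{n=0}^{N-1}\frac{Lh_n^2\sigma^2}{2(1+L\lambda_{n+1})},\qquad R_\star=\inf_h R(h).
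\end{equation}
Call $h$ \emph{admissible} if $h_n(L+\mu+1/\lambda_n)\le2$ for all $n$. Since $\lambda_n\ge h_n/(1-\mu h_n)$, this holds if all $h_n\le1/L$. For $\mu=0$, it holds if all $h_n\le3/(2L)$.

\paragraph{Converting From Stepsizes to Hard Instances.}
Write $q=\mu/L$ and $\ell=L-\mu$. Given a schedule, define for $0\le j\le N$ and $0\le n<N$
\[
\omega_j=\prod_{i\ge j}(1-\mu h_i),\qquad \eta_n=h_n\omega_{n+1},\qquad \Gamma_j=\sum_{n\ge j}\eta_n .
\]
Then $\omega_j=1-\mu\Gamma_j$, and $h\mapsto\eta$ is a bijection onto $\{\eta>0:\mu\Gamma_0<1\}$. Set
\[
T(\Gamma)=\tfrac1L+(1-q)(2\Gamma-\mu\Gamma^2),\qquad T_j=T(\Gamma_j),\qquad r_0=D\omega_0,\qquad r_{n+1}=\sigma\eta_n .
\]
Multiplying~\eqref{eq:lambda} by $\omega_n^2$ gives $\lambda_n\omega_n^2=\lambda_{n+1}\omega_{n+1}^2+\eta_n(\omega_n+\omega_{n+1})$. Hence $\lambda_j\omega_j^2=2\Gamma_j-\mu\Gamma_j^2$ and $(\lambda_j+1/L)\omega_j^2=T_j$. It follows that
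\begin{equation}\label{eq:Reta}
R(h)=\sum_{j=0}^N\frac{r_j^2}{2T_j}.
\end{equation}
Since $T$ is concave, minimizing $R$ is a convex problem in $\eta$.

Finally, define slopes and functions of one variable by
\[
s_j=\frac{r_j}{T_j},\qquad b_j=(1-q)\omega_js_j,\qquad
\varphi_j(y)=\frac\mu2y^2+\min_z\Big\{b_j|z|+\frac\ell2(y-z)^2\Big\}.
\]
Each $\varphi_j$ is even, $L$-smooth and $\mu$-strongly convex. It equals $\frac\mu2y^2+b_jy-b_j^2/(2\ell)$ for $y\ge b_j/\ell$.

\begin{lemma}\label{lem:phi}
The point $\bar y_j=r_j-b_j\Gamma_j$ satisfies $\bar y_j\ge b_j/\ell$, $\varphi_j'(\bar y_j)=s_j$ and $\varphi_j(\bar y_j)=r_j^2/(2T_j)$.
\end{lemma}
\begin{proof}
Drop the index. From $T=1/L+(1-q)\Gamma(1+\omega)$ we get $\bar y=s(1/L+(1-q)\Gamma)$. Since $b/\ell=\omega s/L$, this gives $\bar y-b/\ell=s\Gamma\ge0$ and $\mu\bar y+b=s$. Thus
$\varphi(\bar y)=\frac12\bar y(\mu\bar y+b)+\frac12b(\bar y-b/\ell)=\frac12s(\bar y+b\Gamma)=\frac12sr$.
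\end{proof}

\begin{proposition}\label{prop:opt}
The infimum $R_\star$ is attained. At any minimizing schedule,
\begin{align}
\sigma s_{n+1}&=\mu Ds_0+\sum_{j=0}^nb_js_j\qquad(0\le n<N),\label{eq:stat}\\
R_\star&=Ds_0-\sum_{j=0}^N\varphi_j^*(s_j),\label{eq:dual}
\end{align}
where $\varphi_j^*$ is the convex conjugate. Moreover, $s_1\le\dots\le s_N$ and $b_1\le\dots\le b_N$.
\end{proposition}
\begin{proof}
Extend~\eqref{eq:Reta} continuously to $\{\eta\ge0:\mu\Gamma_0\le1\}$. A bound on $R$ bounds $\eta_{N-1},\dots,\eta_0$ in turn, so a minimizer exists there. Since $T'(\Gamma_j)=2(1-q)\omega_j$,
\[
\frac{\partial R}{\partial\eta_n}=\sigma s_{n+1}-\mu Ds_0-\sum_{j\le n}b_js_j .
\]
If $\mu\Gamma_0=1$, this derivative is positive at the first $n$ with $\eta_n>0$, because $s_0=\dots=s_n=0$. If $\mu\Gamma_0<1$ and $\eta_n=0$, it is negative, because $b_0s_0>0$. So every minimizer is interior, and~\eqref{eq:stat} holds. The monotonicity claims follow, as $\omega_j$ is nondecreasing.

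By~\eqref{eq:stat},
\[
\sum_js_j\bar y_j=Ds_0\omega_0+\sum_n\eta_n\Big(\sigma s_{n+1}-\sum_{j\le n}b_js_j\Big)=Ds_0(\omega_0+\mu\Gamma_0)=Ds_0 .
\]
Lemma~\ref{lem:phi} gives $r_j^2/(2T_j)=s_j\bar y_j-\varphi_j^*(s_j)$. Summing over $j$ yields~\eqref{eq:dual}.
\end{proof}

\subsection{Main Theorems}

Our first theorem gives the exact worst case of SGD and is proved in Section~\ref{sec:upper}. The second solves~\eqref{eq:minimax}, and its lower bound is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:sgd}
For every admissible schedule $h$, the supremum of $\E f(x_N)-f_\star$ for SGD over all instances equals $R(h)$. It is attained in dimension $N+1$ with a memoryless oracle.
\end{theorem}

\begin{theorem}\label{thm:main}
For all parameters, $\Opt_N\ge R_\star$. This remains true if the oracle also reports $f(x_n)$ exactly. For $\mu=0$, it remains true if only memoryless oracles are allowed.

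If a minimizing schedule is admissible, then $\Opt_N=R_\star$ and SGD with that schedule is minimax optimal. This is the case whenever
\begin{equation}\label{eq:regime}
\sigma^2\ \ge\ \mu LD^2+\frac{2\sigma LD}{\sqrt N}.
\end{equation}
\end{theorem}

The next three statements are proved in Section~\ref{sec:cor}. For $\mu=0$, one scalar recursion gives both the rate and the method.

\begin{corollary}\label{cor:convex}
Let $\mu=0$ and $N\ge(2LD/\sigma)^2$. Let $\beta_0,\dots,\beta_N>0$ be the unique solution of
\[
\beta_{n+1}=\beta_n+\beta_n^2,\qquad \sqrt{\beta_0}\prod_{n=0}^{N-1}(1+2\beta_n)=\frac{LD}{\sigma}.
\]
Then
\[
\Opt_N=\sigma D\sqrt{\beta_0}-\frac{\sigma^2\beta_N}{2L},\qquad\text{attained by SGD with}\qquad h_n=\frac{\beta_n}L\prod_{i=n+1}^{N-1}(1+2\beta_i).
\]
\end{corollary}

The leading constants require no condition on the noise.

\begin{corollary}\label{cor:asym}
Fix any $\mu,L,D,\sigma$ and let $N\to\infty$. Then
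\[
\Opt_N\sim\frac{\sigma D}{\sqrt N}\quad\text{if }\mu=0,\qquad\qquad
\Opt_N\sim\frac{\arccos^2\sqrt q}{1-q}\cdot\frac{\sigma^2}{2\mu N}\quad\text{if }\mu>0 .
\]
\end{corollary}

The coefficient of $\sigma^2/(\mu N)$ tends to $1/2$ as $q\to1$ and to $\pi^2/8$ as $q\to0$. It always exceeds the value $1/2$ given by the asymptotic theory of averaging on a fixed regular instance~\cite{PJ}.

The hiding argument of Section~\ref{sec:lower} also gives the exact cost of noise in the setting of~\cite{ZG}.

\begin{proposition}\label{prop:lip}
For $M$-Lipschitz convex functions, with a subgradient in place of $\nabla f(x_n)$ in~\eqref{eq:oracle}, the value~\eqref{eq:minimax} equals $MD/\sqrt{1+Np}$ for every $N$, where $p=M^2/(M^2+\sigma^2)$.
\end{proposition}

Lastly, we note the limits of these results. Some condition like~\eqref{eq:regime} is needed for SGD to be optimal. For $\mu=0$, admissible steps are below $2/L$, so $R(h)\ge LD^2/(8N+2)$. Accelerated methods~\cite{Lan} beat this when $N$ is large and $\sigma$ is a small enough multiple of $LD/\sqrt N$. We do not determine $\Opt_N$ exactly in that low-noise regime. Also, for $\mu>0$ our hard oracle depends on the iteration counter. Whether memoryless oracles are equally hard there remains open.

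\section{Proof of Theorem~\ref{thm:sgd} and the Upper Bound in Theorem~\ref{thm:main}}\label{sec:upper}

The analysis rests on one deterministic inequality: a gradient step pays for a reduction of the envelope parameter.

\begin{lemma}\label{lem:key}
Let $\lambda\ge0$, $h>0$, $\rho=1-\mu h>0$ and $\lambda'=(\lambda+h(1+\rho))/\rho^2$. If $h(L+\mu+1/\lambda')\le2$, then
\[
f^{\lambda}(x-h\nabla f(x))\le f^{\lambda'}(x)\qquad\text{for all }x .
\]
\end{lemma}
\begin{proof}
Translate so that the proximal point for $f^{\lambda'}(x)$ is the origin, and put $g=\nabla f(0)$. By~\eqref{eq:prox}, $x=\lambda'g$ and $f^{\lambda'}(x)=f(0)+\frac{\lambda'}2\|g\|^2$. The function
$\psi(y)=f(y)-f(0)-\inner gy-\frac\mu2\|y\|^2$
is convex and $\ell$-smooth, with $\psi(0)=0$ and $\nabla\psi(0)=0$.

Let $x^+=x-h\nabla f(x)$, and let $w$ be the proximal point for $f^\lambda(x^+)$. Set
\[
u=\nabla\psi(w),\quad v=\nabla\psi(x),\quad \nu=1+\mu\lambda,\quad \alpha=\frac h{\rho\lambda'}\in(0,1),\quad e=\frac{\lambda u+hv}\nu .
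\]
Equation~\eqref{eq:prox} for $w$ reads $w+\lambda(g+\mu w+u)=\rho x-hg-hv$. Since $\rho\lambda'-h-\lambda=h\nu/\rho$, we obtain
\[
w=\alpha x-e,\qquad \alpha x=hg/\rho,\qquad \nabla f(w)=g/\rho+u-\mu e .
\]

Smooth convexity gives $\psi(y)\le\psi(z)+\inner{\nabla\psi(y)}{y-z}-\frac1{2\ell}\|\nabla\psi(y)-\nabla\psi(z)\|^2$. Add this inequality for $(y,z)=(w,0)$, $(w,x)$ and $(x,0)$, with weights $1-\alpha$, $\alpha$ and $\alpha$. The result is
\[
\psi(w)\le-\inner ue+\frac h\rho\inner vg-\frac Q{2\ell},\qquad Q=\|u\|^2-2\alpha\inner uv+2\alpha\|v\|^2 .
\]
Substitute this into
\[
f^\lambda(x^+)=f(0)+\inner gw+\tfrac\mu2\|w\|^2+\psi(w)+\tfrac\lambda2\|\nabla f(w)\|^2 .
\]
The coefficient of $\|g\|^2$ is $h/\rho+(\mu h^2+\lambda)/(2\rho^2)=\lambda'/2$. The terms linear in $g$ sum to $\inner{g/\rho}{\lambda u+hv-\nu e}=0$. Therefore
\begin{align*}
f^\lambda(x^+)-f^{\lambda'}(x)&\le\frac{\mu\nu}2\|e\|^2+\frac\lambda2\|u\|^2-\nu\inner ue-\frac Q{2\ell}\\
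&=-\frac{(\lambda\ell+\nu)\|u\|^2+2(h\ell-\alpha\nu)\inner uv+(2\alpha\nu-\mu h^2\ell)\|v\|^2}{2\nu\ell}.
\end{align*}
The quadratic form in the numerator has a positive first coefficient. Using $\alpha(\lambda+h(1+\rho))=h\rho$, its determinant factors as
\[
\nu\,\big(\rho(2-\alpha)-h\ell\big)\,\big(h\ell+\alpha\nu/\rho\big).
\]
The middle factor equals $2-h(L+\mu+1/\lambda')\ge0$. So the form is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sgd}]
Smoothness of $f^{\lambda_{n+1}}$, the assumptions~\eqref{eq:oracle} and Lemma~\ref{lem:key} give
\[
\E f^{\lambda_{n+1}}(x_{n+1})\le\E f^{\lambda_{n+1}}(x_n-h_n\nabla f(x_n))+\frac{Lh_n^2\sigma^2}{2(1+L\lambda_{n+1})}
\le \E f^{\lambda_n}(x_n)+\frac{Lh_n^2\sigma^2}{2(1+L\lambda_{n+1})}.
\]
Smoothness also gives $f^{\lambda_0}(x_0)-f_\star\le L\|x_0-x_\star\|^2/(2(1+L\lambda_0))$. Summing proves $\E f(x_N)-f_\star\le R(h)$.

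For equality, let $e_0,\dots,e_N$ be an orthonormal basis, and take
\[
x_\star=-De_0,\qquad f(x)=\sum_{j=0}^N\varphi_j(\inner{e_j}{x-x_\star}),\qquad \xi_n=\pm\sigma e_{n+1},
\]
with independent fair signs. Fix $j$, and let $y_n$ be coordinate $j$ of $x_n-x_\star$. It is zero for $n<j$, and by symmetry we may assume $y_j=r_j/\omega_j$. While $y_n\ge b_j/\ell$, it obeys $\omega_{n+1}y_{n+1}=\omega_ny_n-\eta_nb_j$. The solution of this recursion decreases to $\bar y_j\ge b_j/\ell$ at time $N$, so it is the true trajectory. By Lemma~\ref{lem:phi}, $f(x_N)-f_\star=R(h)$ almost surely. The oracle can read $n$ off the support of $x_n-x_\star$, so it can be taken memoryless.
\end{proof}

For the upper bound in Theorem~\ref{thm:main}, it remains to check admissibility.

\begin{lemma}\label{lem:adm}
If $N\ge(LD/\sigma)^2$, some schedule with all $h_n\le1/L$ has $R(h)\le\sigma D/\sqrt N$. Under~\eqref{eq:regime}, every minimizing schedule has $h_{N-1}\le\dots\le h_0\le1/L$.
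\end{lemma}
\begin{proof}
Let $\Theta=LD\sqrt N/\sigma\le N$. If $\Theta\le1$, then $LD^2/2<\sigma D/\sqrt N$, so small enough steps suffice.

Otherwise define $a>\sqrt N$ by $(1+N/a)^2=\Theta$, and take $h_n=(a+N-n-\frac12)/(La^2)$. Then $Lh_n<\Theta/(a+N)<1$ and $1+L\lambda_n\ge(a+N-n)^2/a^2$. Since $1/(2a)\le a/N$,
\[
R(h)\le\frac{LD^2}{2\Theta}+\frac{\sigma^2N}{2La^2}\Big(1+\frac1{2a}\Big)^2\le\frac{LD^2}{2\Theta}+\frac{\sigma^2\Theta}{2LN}=\frac{\sigma D}{\sqrt N}.
\]

Now take a minimizing schedule and $1\le n<N$. By~\eqref{eq:stat}, $s_{n+1}=s_n(1+b_n/\sigma)$. Also
\[
T_n=T_{n+1}+(1-q)\eta_n(\omega_n+\omega_{n+1})\ge T_{n+1}(1+b_{n+1}/\sigma).
\]
Hence $r_n\ge r_{n+1}$. So $\eta_n$, and with it $h_n=\eta_n/\omega_{n+1}$, is nonincreasing. Finally,~\eqref{eq:stat} at $n=0$ gives
\[
\sigma^2h_0=\frac{T_1\omega_0}{T_0\omega_1}\Big(\mu D^2+(1-q)\frac{r_0^2}{T_0}\Big)\le\mu D^2+2R_\star .
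\]
Condition~\eqref{eq:regime} implies $N\ge(LD/\sigma)^2$, so $R_\star\le\sigma D/\sqrt N$ and $Lh_0\le1$.
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower}

Fix a minimizing schedule, with its $s_j$, $b_j$ and $\varphi_j$. On the instance of Section~\ref{sec:upper}, a method that stays in the span of its answers is confined to a hyperplane of $\R^{N+1}$. Equation~\eqref{eq:stat} will bound the entries of a normal vector by the $s_j$, and~\eqref{eq:dual} will then bound the gap by $R_\star$. To cover all methods, we hide the instance in high dimension.

\begin{lemma}\label{lem:hide}
Fix $m$, $N$ and $\delta'>0$. Let $U$ be uniform among $d\times m$ matrices with orthonormal columns. Suppose the answer to $x_n$ is a number together with a vector $c_nx_n+Uo_n$. Suppose the number, $c_n$ and $o_n\in\R^m$ are determined by $n$, $U^\top x_n$, $\|x_n\|$ and randomness independent of $U$. Let $S_n=\mathrm{span}\{o_i:i<n\}$. Then, with probability tending to one as $d\to\infty$, uniformly over methods,
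\begin{equation}\label{eq:hide}
\dist(U^\top x_n,S_n)\le\delta'\|x_n\|\qquad(0\le n\le N).
\end{equation}
\end{lemma}
\begin{proof}
Condition on all randomness other than $U$. The transcript $(x_i,U^\top x_i,Uo_i)_{i<n}$ determines $x_n$ and $V_n=\mathrm{span}\{x_i,Uo_i:i<n\}$. It records values of $U$ and $U^\top$ at vectors determined by earlier entries. So given the transcript, $U$ is uniform among the matrices consistent with it. This law is invariant under orthogonal maps that fix $V_n$ pointwise. Let $v_n$ be the unit vector along the component of $x_n$ orthogonal to $V_n$, or zero if there is none. Invariance gives $\E\|U^\top v_n\|^2\le m/(d-2N)$.

Let $\epsilon_n$ and $\epsilon_n'$ be the maxima of $\dist(U^\top x,S_n)^2$ over the unit balls of $V_n$ and $V_n+\R x_n$, respectively. Then $\epsilon_0=0$ and $\epsilon_n'\le\epsilon_n+\|U^\top v_n\|^2$.

Every element of $V_{n+1}$ is $x+Uo$ with $x\in V_n+\R x_n$ and $o\in S_{n+1}\cap S_n^\perp$. Here $|\inner x{Uo}|\le\sqrt{\epsilon_n'}\|x\|\|o\|$, so $\|x+Uo\|^2\ge(1-\epsilon_n')\|x\|^2$. Also $\dist(U^\top x+o,S_{n+1})^2\le\epsilon_n'\|x\|^2$. Thus $\epsilon_{n+1}\le\epsilon_n'/(1-\epsilon_n')$ when $\epsilon'_n<1$. By induction, every $\epsilon_n'$ tends to zero in probability.
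\end{proof}

\paragraph{The Function.}
We use $B$ copies of each noise coordinate. Let $m=1+NB$, and index the coordinates of $\R^m$ by $0,\dots,m-1$, with standard basis $e_i$. Give coordinate $0$ the label $l(0)=0$, and give each label $l(i)\in\{1,\dots,N\}$ to $B$ other coordinates. With $U$ as in Lemma~\ref{lem:hide}, set
\[
x_\star=-DUe_0,\qquad y(x)=U^\top(x-x_\star),\qquad K^2=\sum_ib_{l(i)}^2,
\]
and define
\[
H(x)=\max\Big\{\sum_ib_{l(i)}|y_i(x)|,\ 2K(\|x\|-D)\Big\},\qquad f(x)=\frac\mu2\|x-x_\star\|^2+H^{1/\ell}(x).
\]
The function $H$ is convex and $2K$-Lipschitz, so its envelope $H^{1/\ell}$ is convex and $\ell$-smooth. Thus $f$ belongs to our class, with $f\ge f(x_\star)=0$. Keeping one term of the maximum at a time gives
\begin{equation}\label{eq:minor}
f(x)\ge\sum_i\varphi_{l(i)}(y_i(x)),\qquad f(x)\ge2K(\|x\|-D)-2K^2/\ell .
\end{equation}

\begin{lemma}\label{lem:grad}
We have $\nabla H^{1/\ell}(x)=cx+Uk$, where $c\in[0,\ell]$ and $k\in\R^m$ depend only on $U^\top x$ and $\|x\|$, and
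\[
|k_i|\le b_{l(i)}\ \text{ for all }i,\qquad |k_i|\le2\ell|y_i(x)|\ \text{ for }i\ne0,\qquad k=0\ \text{ if }\|x\|>\bar D:=3D+2K/\ell .
\]
\end{lemma}
\begin{proof}
Let $v$ be the gradient and $w=x-v/\ell$, so that $v\in\partial H(w)$. The norm term can be active only if $\|w\|\ge D$. Hence $v=Uk'+tw$ with $t\ge0$ and $|k'_i|\le b_{l(i)}$. Solving for $v$ gives $c=t\ell/(t+\ell)$ and $k=k'/(1+t/\ell)$. By rotational symmetry, these can be chosen as functions of $U^\top x$ and $\|x\|$.

If $\|x\|>\bar D$, then $\|w\|>3D$, so $K(\|w\|+D)<2K(\|w\|-D)$. Only the norm term is then active, and $k=0$.

For $i\neq0$, the $\ell$-smooth function $H^{1/\ell}$ is invariant under reflection along $Ue_i$. So $|cy_i+k_i|=|\inner v{Ue_i}|\le\ell|y_i|$, which gives the remaining bound.
\end{proof}

\paragraph{The Oracle.}
Fix $\delta\in(0,1)$. At the query $x_n$, let $(c_n,k_n)$ be given by Lemma~\ref{lem:grad}. Obtain $\tilde k_n$ from $k_n$ by zeroing each entry $i\ne0$ with $|k_{n,i}|\le\delta$.

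Next choose a label $j_n$. If $\mu>0$, let $j_n=n+1$. If $\mu=0$, let $j_n$ be the least $j\in\{1,\dots,N\}$ with
\begin{equation}\label{eq:label}
\mu Ds_0+\sum_i|\tilde k_{n,i}|\,s_{l(i)}\le\sigma s_j,
\end{equation}
or $N$ if there is none.

Independently draw a uniform coordinate $i_n$ of label $j_n$, a fair sign $\varepsilon_n$, and $\chi_n\in\{0,1\}$ with mean $\delta$. Return $f(x_n)$ and
\[
g_n=(\mu+c_n)x_n+Uo_n,\qquad o_n=\mu De_0+\tilde k_n+\frac{\chi_n}\delta(k_n-\tilde k_n)+\sigma\varepsilon_ne_{i_n}.
\]
This oracle is unbiased, with variance at most $\sigma^2+m\delta$. It is memoryless when $\mu=0$, and it has the form required by Lemma~\ref{lem:hide}.

Set $\delta'=\delta/(2\ell\bar D)$. Let $\mathcal G$ be the event that~\eqref{eq:hide} holds, all $\chi_n$ vanish, and $i_0,\dots,i_{N-1}$ are distinct. Its probability is at least $1-N\delta-N^2/B-o(1)$ as $d\to\infty$.

\begin{lemma}\label{lem:normal}
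On $\mathcal G$, there is a vector $u\perp S_N$ with $u_0=s_0$, $\|u\|\le\|s\|$ and
\[
\sum_i\varphi_{l(i)}^*(u_i)\le\sum_{j=0}^N\varphi_j^*(s_j).
\]
\end{lemma}
\begin{proof}
Let $J_n=\{0,i_0,\dots,i_{n-1}\}$. We show by induction on $n$ that $\tilde k_n$ is supported on $J_n$, that $j_n\le n+1$, and that~\eqref{eq:label} holds with $j=j_n$.

By the induction hypothesis, $S_n$ is supported on $J_n$. For $i\notin J_n$, inequality~\eqref{eq:hide} then gives $|y_i(x_n)|\le\delta'\|x_n\|$. By Lemma~\ref{lem:grad}, either $k_n=0$ or $|k_{n,i}|\le2\ell\delta'\bar D=\delta$. This proves the support claim. Since $b_js_j$ is nondecreasing for $j\ge1$, the left side of~\eqref{eq:label} is at most
\[
\mu Ds_0+b_0s_0+\sum_{t<n}b_{j_t}s_{j_t}\le\mu Ds_0+\sum_{j\le n}b_js_j=\sigma s_{n+1},
\]
where the equality is~\eqref{eq:stat}. Under either rule for $j_n$, this completes the induction.

Define $u$, supported on $J_N$, by $u_0=s_0$ and then recursively
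\[
u_{i_n}=-\varepsilon_n\inner{\mu De_0+\tilde k_n}u/\sigma .
\]
The right side involves only entries in $J_n$, and the definition makes $\inner{o_n}u=0$. By~\eqref{eq:label} and induction, $|u_{i_n}|\le s_{j_n}\le s_{n+1}$.

Each $\varphi_j^*$ is even and convex, and vanishes at zero. So $\varphi_{j_n}^*(u_{i_n})\le\varphi_{j_n}^*(s_{j_n})$. If $\mu>0$, then $j_n=n+1$ and we are done. If $\mu=0$, then $b_j=s_j$ and $\varphi_j^*(s_j)=s_j^2/(2L)$, which is nondecreasing for $j\ge1$. So the claim holds in this case too.
\end{proof}

We can now finish the proof. On $\mathcal G$, combine~\eqref{eq:minor}, the Fenchel--Young inequality, Lemma~\ref{lem:normal},~\eqref{eq:dual} and~\eqref{eq:hide}:
\[
f(x_N)\ge\inner u{y(x_N)}-\sum_i\varphi_{l(i)}^*(u_i)
\ge Ds_0+\inner u{U^\top x_N}-\sum_j\varphi_j^*(s_j)
\ge R_\star-\delta'\|s\|\|x_N\| .
\]
By the second bound in~\eqref{eq:minor}, there is a radius $C$, independent of $\delta$ and $d$, beyond which $f\ge R_\star$. So $f(x_N)\ge R_\star-\delta'\|s\|C$ on $\mathcal G$, and $f(x_N)\ge0$ otherwise. For each method, some fixed $U$ is at least as hard as the average over $U$.

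To restore the variance bound, let $\theta^2=\sigma^2/(\sigma^2+m\delta)$ and replace $f$ by $\theta^2f(\cdot/\theta)$. This preserves $\mu$ and $L$, and it scales the minimizer and the noise by $\theta$. Letting $d\to\infty$, we obtain for large $B$ and small $\delta$
\[
\Opt_N\ge\frac{\sigma^2}{\sigma^2+m\delta}\Big(1-N\delta-\frac{N^2}B\Big)\big(R_\star-\delta'\|s\|C\big).
\]
Let $\delta\to0$ and then $B\to\infty$. This gives $\Opt_N\ge R_\star$. Together with Theorem~\ref{thm:sgd} and Lemma~\ref{lem:adm}, it proves Theorem~\ref{thm:main}.\qed

\section{Proofs of the Explicit Rates}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
Here $\omega_j=1$ and $b_j=s_j$. At a minimizing schedule, put $\beta_n=\sigma^{-2}\sum_{j\le n}s_j^2$. Then~\eqref{eq:stat} says $s_{n+1}=\sigma\beta_n$, so $\beta_{n+1}=\beta_n+\beta_n^2$.

Next, $h_n=\beta_nT_{n+1}$ and $T_n=T_{n+1}+2h_n=(1+2\beta_n)T_{n+1}$, with $T_N=1/L$. This gives the stepsizes. The equation for $\beta_0$ is $s_0=D/T_0$. Its solution is unique, since the stated left side increases with $\beta_0$. Finally,~\eqref{eq:dual} reads $R_\star=Ds_0-\sum_js_j^2/(2L)$, and~\eqref{eq:regime} holds by assumption.
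\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Let $I(\Gamma)=\int_0^\Gamma T^{-1/2}$. Since $T$ increases while $\mu\Gamma\le1$, we have $\eta_n/\sqrt{T_{n+1}}\ge I(\Gamma_n)-I(\Gamma_{n+1})$. By Cauchy--Schwarz,
\begin{equation}\label{eq:length}
R(h)\ge\frac{D^2\omega_0^2}{2T_0}+\frac{\sigma^2I(\Gamma_0)^2}{2N}.
\end{equation}

Suppose $\mu=0$. Lemma~\ref{lem:adm} gives $R_\star\le\Opt_N\le\sigma D/\sqrt N$ for large $N$, so $T_0\to\infty$ along minimizing schedules. Since $I(\Gamma_0)=\sqrt{T_0}-L^{-1/2}$, the right side of~\eqref{eq:length} is at least $(1-(LT_0)^{-1/2})\sigma D/\sqrt N$.

Suppose $\mu>0$. Then $\mu T=1-(1-q)\omega^2$ with $\omega=1-\mu\Gamma$, so
\[
\bar I:=I(1/\mu)=\frac1{\sqrt\mu}\int_0^1\frac{d\omega}{\sqrt{1-(1-q)\omega^2}}=\frac{\arccos\sqrt q}{\sqrt{\mu(1-q)}} .
\]
Evaluate~\eqref{eq:Reta} at the boundary point with $I(\Gamma_n)=(1-n/N)\bar I$. There $r_0=0$, and $\eta_n/\sqrt{T_{n+1}}=(1+o(1))\bar I/N$ uniformly in $n$. So $R_\star\le(1+o(1))\sigma^2\bar I^2/(2N)$. As $T_0\le1/\mu$, inequality~\eqref{eq:length} then forces $\omega_0\to0$ along minimizing schedules. Hence $R_\star\sim\sigma^2\bar I^2/(2N)$, whatever the value of $D$.

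It remains to attain this rate when~\eqref{eq:regime} fails. By Lemma~\ref{lem:adm} and strong convexity, a number of SGD steps independent of $N$ reaches a point with $\E\|x-x_\star\|^2\le D_1^2:=\sigma^2/(2\mu L)$. Continue from there with a minimizing schedule for $D_1$ and the remaining budget. For large $N$ it is admissible, and the upper bound in Theorem~\ref{thm:sgd} uses only the mean squared initial distance.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
For the upper bound, we reweight the momentum method of~\cite{DT20}. Let $a_n=p$ for $n<N$, let $a_N=1$, and let $A_n=\sum_{i\le n}a_i$. Set
\[
\eta=\frac D{M\sqrt{A_N}},\qquad z_n=-\eta\sum_{i<n}a_ig_i,\qquad x_n=\frac1{A_n}\sum_{i\le n}a_iz_i .
\]
Let $\bar g_n$ be the conditional mean of $g_n$, and let $g_N=\bar g_N$ be any subgradient at $x_N$. Since $A_{n-1}(x_n-x_{n-1})=a_n(z_n-x_n)$, with $A_{-1}=0$, convexity gives
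\[
A_n(f(x_n)-f_\star)-A_{n-1}(f(x_{n-1})-f_\star)\le a_n\inner{\bar g_n}{z_n-x_\star}.
\]
Take expectations, sum, and telescope $\|z_n-x_\star\|^2$. As $\sum_na_n^2\E\|g_n\|^2\le M^2A_N$, this yields
\[
A_N(\E f(x_N)-f_\star)\le \frac{D^2}{2\eta}+\frac{\eta M^2A_N}2=MD\sqrt{A_N},\qquad A_N=1+Np .
\]

For the lower bound, fix $\epsilon>0$ and an integer $k$, and let $m=\lceil k(1+Np+\epsilon)\rceil$. With $U$ as in Lemma~\ref{lem:hide}, take
\[
f(x)=\max\Big\{\frac M{\sqrt k}\max_{|A|=k}\sum_{i\in A}(U^\top x)_i,\ -MD\sqrt{k/m},\ M(\|x\|-2D)\Big\}.
\]
Its minimum $-MD\sqrt{k/m}$ is attained at $-DU\mathbf 1/\sqrt m$. If the first term is active, with maximizing set $A$, the oracle keeps each element of $A$ independently with probability $p$. It returns $MU\mathbf 1_{A'}/(p\sqrt k)$ for the kept set $A'$. This is unbiased, with variance $M^2(1/p-1)=\sigma^2$. Otherwise it returns the gradient of an active term.

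With probability tending to one as $k\to\infty$, at most $k(Np+\epsilon)$ coordinates are ever kept. Then $S_N$ vanishes on at least $k$ coordinates. In that case~\eqref{eq:hide} gives $f(x_N)\ge-2MD\delta'$ if $\|x_N\|\le2D$, while $f(x_N)\ge0$ otherwise. Let $d\to\infty$, then $\delta'\to0$, then $k\to\infty$, and finally $\epsilon\to0$.
\end{proof}

\end{document}
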